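\documentclass[11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
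\newcommand{\br}[1]{\langle #1\rangle}

\title{A forward proof of uniqueness for nonlinear filtering equations
with unbounded random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a partially observed diffusion whose coefficients grow linearly
and depend on an observation-predictable input of finite energy. Xiong, Xu
and Yang proved uniqueness of measure-valued solutions to its Zakai and
Kushner--Stratonovich equations by duality with a backward stochastic partial
differential equation. We give a short proof that uses no dual equation.
It\^o's formula is applied to the squared mollified difference of two
solutions divided by their mollified sum, and one deterministic commutator
estimate shows that the expected integral of this quotient tends to zero.
The argument also needs weaker hypotheses: Lipschitz signal coefficients, a
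Borel observation drift of linear growth, and an initial measure with a finite
second moment.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In nonlinear filtering, the law of a hidden diffusion given the observations
evolves by the Kushner--Stratonovich (KS) equation, and a suitable multiple of
it evolves by the linear Zakai equation; see \cite{BC}. These equations
characterize the filter only if they have no other measure-valued solutions.

We consider this problem for the model
\begin{equation}
 \begin{aligned}
  \dd X_t&=b(X_t,u_t)\dd t+\sigma(X_t,u_t)\dd W_t,\\
  \dd Y_t&=h(X_t,u_t)\dd t+\dd V_t,
 \end{aligned}
 \label{eq:model}
\end{equation}
with independent Brownian motions $W$ and $V$. The input $u$ is any
predictable functional of the observation path with
$\int_0^T|u_s|^2\dd s<\infty$. All three coefficients may grow linearly,
$\sigma$ may degenerate, and the initial law may be singular.

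Several methods have been used to prove uniqueness for filtering equations.
Martingale problems are used by Kurtz and Ocone \cite{KO}, Bhatt, Kallianpur
and Karandikar \cite{BKK}, and Lucic and Heunis \cite{LH}. Bensoussan
\cite{Ben} argues by duality with a deterministic backward equation. When the
coefficients are random, the dual object becomes a backward stochastic partial
differential equation (BSPDE), as in Coghi and Gess \cite{CG} and Crisan and
Pardoux \cite{CP}. Forward energy estimates, such as those of Kurtz and Xiong
\cite{KX}, Zhang \cite{Zh}, and Sun, Zhou and Yau \cite{SZY}, give uniqueness
among solutions with densities.

For \eqref{eq:model}, uniqueness is the main theorem of Xiong, Xu and Yang
\cite[Theorems 3.6, 4.2 and 4.5]{XXY}, and theirs is the only earlier proof we
know at this generality. It has two parts. The first, carried out in the
companion paper \cite{XXXY}, solves a BSPDE with unbounded coefficients by
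means of stochastic flows, parameterized backward equations and weighted
Sobolev estimates. The second is an It\^o product formula that pairs this
solution with a measure-valued process. The proof assumes that $b,\sigma,h$
have bounded spatial derivatives of orders $1$ to $\lfloor d/2\rfloor+4$, and
it applies to solutions with a class-$D$ mass and locally bounded moments of
order $d+4$.

We replace both parts by the finite-dimensional It\^o formula and one
deterministic lemma. To see the idea, suppose that two Zakai solutions have
smooth positive densities, with sum $p$ and difference $q$. Formally,
\[
 \dd\int\frac{q^2}{p}\dd x
 =-\Big(\int\big|\sigma^\top D(q/p)\big|^2p\dd x\Big)\dd t
  +\Big(\int h\,\frac{q^2}{p}\dd x\Big)^{\!\top}\dd Y_t .
\]
The drift is nonpositive and does not contain $h$. By contrast, the drift of
$\int q^2\dd x$ contains $\int|h|^2q^2\dd x$, and $\int q^2\dd x$ has no
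finite analogue for singular measures. For general solutions we take $p$ and
$q$ to be the mollified sum and difference. Every resulting error term has as
a factor the gap between $q/p$ and the Radon--Nikodym derivative of the
difference with respect to the sum. This gap tends to zero for any pair of
finite measures, however singular.

We obtain the theorem of \cite{XXY} in full, including its existence and
consistency assertions, as Theorems~\ref{thm:zakai}, \ref{thm:KS}
and~\ref{thm:main}. The smoothness assumption is removed, and the conditions on
the solutions reduce to a second moment of the initial measure. No result of
\cite{XXY} or \cite{XXXY} is used.

The ingredients have a history. The closest argument is that of \cite{KX},
where It\^o's formula is applied to the $L^2$ norm of a mollified
measure-valued solution. Commutator estimates go back to DiPerna and Lions
\cite{DL}; see \cite{ADM} for commutators that converge only as measures.
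Absorbing a second-order commutator into the dissipation is an idea found in
Le Bris and Lions \cite{LL}. Convex functions of the ratio of two solutions are
a standard tool for deterministic equations \cite{MMP,BKRS}, and relative
entropy and the $\chi^2$-divergence are used to compare filters with different
priors \cite{COC,KTM}. Our contribution is Lemma~\ref{lem:commutator}, which
controls such a divergence between arbitrary mollified measures, and its use
for uniqueness. The change of measure, the derivation of the Zakai equation
and the passage to the KS equation follow classical lines \cite{BC,KL}, with
the localization and the $L\log L$ bound of \cite{XXY}. We prove these steps
too.

Section~\ref{sec:model} sets up the model and constructs the unnormalized
filter. Section~\ref{sec:zakai} contains the new argument.
Section~\ref{sec:KS} treats the KS equation and assembles the main theorem,
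and Section~\ref{sec:remarks} comments on its scope.

\section{The model, the reference probabilities, and the stopped filter}
\label{sec:model}

\subsection{Setting and assumptions}

Let $(\Omega,\F,\mathbb F,\Pp)$, with $\mathbb F=(\F_t)_{t\le T}$, satisfy the
usual conditions and carry an $\mathbb F$-Brownian motion $(W,V)$ in
$\R^r\times\R^m$. We are given a continuous adapted solution $(X,Y)$ of
\eqref{eq:model} in $\R^d\times\R^m$, with $Y_0=0$ and with $X_0$ square
integrable of law $\nu_0$. The input $u$ takes values in a Euclidean space $U$,
is predictable for the usual augmentation $\mathbb F^Y$ of the filtration of
$Y$, and satisfies $\int_0^T|u_s|^2\dd s<\infty$ a.s. The following is
\cite[Assumption 2.1]{XXY}, and it is our only hypothesis on the coefficients.

\begin{assumption}
\label{ass}
The maps $b,\sigma,h$ are Borel, and for some $K$ and all $x,y\in\R^d$,
$v\in U$,
\begin{gather*}
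 |b(x,v)-b(y,v)|+|\sigma(x,v)-\sigma(y,v)|\le K|x-y|,\\
 |b(x,v)|+|\sigma(x,v)|+|h(x,v)|\le K(1+|x|+|v|).
\end{gather*}
\end{assumption}

Write $\br x=(1+|x|^2)^{1/2}$, $a=\sigma\sigma^\top$, $h_s=h(\cdot,u_s)$,
$H_s=h_s(X_s)$, and
\[
 L_s\varphi=\tfrac12a(\cdot,u_s):D^2\varphi+b(\cdot,u_s)\cdot D\varphi .
\]
The stochastic exponential is denoted by $\cE$ and the family of null sets by
$\mathcal N$. Constants $C$ may change from line to line. For $k\ge1$, put
\[
 \tau_k=T\wedge\inf\Big\{t:\int_0^t|u_s|^2\dd s\ge k\Big\}.
\]
Then $\int_0^{\tau_k}|u_s|^2\dd s\le k$, and almost surely $\tau_k=T$ for all
large $k$.

\subsection{The reference probabilities}

Fix $k$, and set
\[
 \Lambda=\cE\Big(-\int_0^{\cdot\wedge\tau_k}H_s^\top\dd V_s\Big),\qquad
 M=1/\Lambda,\qquad M^*=\sup_{t\le T}M_t .
\]

\begin{proposition}[Change of measure]
\label{prop:Q}
The measure $\Q^k=\Lambda_T\cdot\Pp$ is a probability equivalent to $\Pp$, and
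$\E^{\Q^k}M^*<\infty$.
\end{proposition}

\begin{proof}
Let $\widetilde\Pp\sim\Pp$ be any probability under which $W$ is an
$\mathbb F$-Brownian motion and $X_0$ has law $\nu_0$. Stop $X$ at $\tau_k$ or
when $|X|\ge n$, whichever is first, and let $g_n(t)$ be its second moment
under $\widetilde\Pp$. Linear growth and It\^o's isometry give
$g_n(t)\le C+C\int_0^tg_n(s)\dd s$. By the lemmas of Gronwall and Fatou,
\begin{equation}
 \E^{\widetilde\Pp}\int_0^{\tau_k}|H_s|^2\dd s\le C,
 \label{eq:H}
\end{equation}
where $C$ does not depend on $\widetilde\Pp$.

Let $\zeta_j=\tau_k\wedge\inf\{t:\int_0^t|H_s|^2\dd s\ge j\}$. By the theorems
of Novikov and Girsanov, \eqref{eq:H} applies to
$\Pp^j=\Lambda_{\zeta_j}\cdot\Pp$. Markov's inequality gives
\[
 1\ge\E^\Pp\Lambda_T\ge\E^\Pp[\Lambda_{\zeta_j};\,\zeta_j=\tau_k]
 =\Pp^j(\zeta_j=\tau_k)\ge1-C/j .
\]
Hence $\E^\Pp\Lambda_T=1$, and $M$ is a $\Q^k$-martingale. By \eqref{eq:H}
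for $\Pp$,
\[
 \E^{\Q^k}[M_T\log^+M_T]
 \le\E^\Pp\Big|\int_0^{\tau_k}H_s^\top\dd V_s
       +\frac12\int_0^{\tau_k}|H_s|^2\dd s\Big|<\infty .
\]
Doob's $L\log L$ inequality completes the proof.
\end{proof}

From now on $\E$ denotes expectation under $\Q^k$. Put
$Y^k=V+\int_0^{\cdot\wedge\tau_k}H_s\dd s$. By Girsanov's theorem, $(W,Y^k)$ is
an $\mathbb F$-Brownian motion under $\Q^k$, and $X_0$ still has law $\nu_0$.
On $[0,\tau_k]$ we have $Y^k=Y$ and $\dd M_t=M_tH_t^\top\dd Y_t$. A stochastic
integral against $Y$ with an $\mathbb F^Y$-predictable integrand is the same
in $\mathbb F^Y$ and in $\mathbb F$, and is unaffected by an equivalent change
of probability. We therefore take all stochastic integrals in $\mathbb F$.

\subsection{The unnormalized filter}

Let $\Y=\sigma(Y^k_s:s\le T)\vee\mathcal N$ and
$\G_t=\sigma(Y_{s\wedge\tau_k}:s\le t)\vee\mathcal N$.

\begin{lemma}[Conditioning on the observation]
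\label{lem:conditioning}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The time $\tau_k$ and the process $u\one_{(0,\tau_k]}$ are
$\Y$-measurable. If $\xi$ is integrable and $\F_{t\wedge\tau_k}$-measurable,
then $\E[\xi\mid\Y]=\E[\xi\mid\G_t]$.
\item If $\alpha,\beta$ are progressive and
$\E\|(\alpha,\beta)\|_{L^2(0,T)}<\infty$, then
\[
 \E\Big[\int_0^t\alpha_s^\top\dd Y^k_s+\int_0^t\beta_s^\top\dd W_s
   \Bigm|\Y\Big]=\int_0^t\E[\alpha_s\mid\Y]^\top\dd Y^k_s .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A predictable process of the augmented filtration is indistinguishable on
$(0,T]$ from one of the raw filtration \cite[\S I.2]{JS}. Thus
$u_s=\mathfrak u(s,Y_{\cdot\wedge s})$ for a Borel map $\mathfrak u$. For
$s\le\tau_k$ we may replace $Y$ by $Y^k$ here. In particular, $\tau_k$ is the
first time at which $\int_0^\cdot|\mathfrak u(s,Y^k_{\cdot\wedge s})|^2\dd s$
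reaches $k$, capped at $T$. This proves the first claim.

The time $\zeta=t\wedge\tau_k$ is $\G_t$-measurable, since it is the total
quadratic variation of one coordinate of $Y_{\cdot\wedge\zeta}$. Let $G$ be
bounded and $\Y$-measurable. By the strong Markov property of $Y^k$,
$\E[G\mid\F_\zeta]$ is a Borel function of $(\zeta,Y_{\cdot\wedge\zeta})$, so
it is $\G_t$-measurable. As $\G_t\subset\F_\zeta\cap\Y$, we get
$\E[\xi G]=\E[\E[\xi\mid\G_t]G]$ and the second claim.

(ii) Consider an integrand $\xi\one_{(s_1,s_2]}$ with $\xi$ bounded and
$\F_{s_1}$-measurable. The identity holds because $\E[\xi\mid\Y]$ is
$\F_{s_1}$-measurable and $W_{s_2}-W_{s_1}$ is independent of
$\F_{s_1}\vee\Y$. Sums of such integrands are dense for the norm
$\E\|\cdot\|_{L^2(0,T)}$, and conditioning on $\Y$ contracts this norm. The
Burkholder--Davis--Gundy inequality allows passage to the limit on both sides.
\end{proof}

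\begin{theorem}[The filter solves the stopped Zakai equation]
\label{thm:filter}
There is an $\mathbb F^Y$-adapted, narrowly continuous process $\mu^k$ of
finite nonnegative measures such that, for every $t$ and every bounded Borel
$\varphi$,
\begin{equation}
 \ip{\mu^k_t}{\varphi}=\E[M_t\varphi(X_{t\wedge\tau_k})\mid\G_t]
 \quad\text{a.s.}
 \label{eq:filter}
\end{equation}
It satisfies $\E\sup_t\ip{\mu^k_t}1<\infty$ and, for $\varphi\in C_c^2(\R^d)$,
\[
 \ip{\mu^k_t}{\varphi}=\ip{\nu_0}{\varphi}
 +\int_0^{t\wedge\tau_k}\ip{\mu^k_s}{L_s\varphi}\dd s
 +\int_0^{t\wedge\tau_k}\ip{\mu^k_s}{\varphi h_s}^\top\dd Y_s .
\]
\end{theorem}

\begin{proof}
Let $\mathsf K$ be a regular conditional distribution, given $\Y$, of the
continuous path $(M,X_{\cdot\wedge\tau_k})$, and define
\[
 \ip{\mu^k_t}{\varphi}=\int\mathsf m_t\,\varphi(\mathsf x_t)\,
 \mathsf K(\mathrm d\mathsf m,\mathrm d\mathsf x).
\]
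The mass is bounded by the integrable variable $\E[M^*\mid\Y]$, and narrow
continuity follows by dominated convergence. Lemma~\ref{lem:conditioning}(i)
gives \eqref{eq:filter}, and hence adaptedness. By It\^o's formula,
\begin{align*}
 M_t\varphi(X_{t\wedge\tau_k})=\varphi(X_0)
 &+\int_0^{t\wedge\tau_k}M_sL_s\varphi(X_s)\dd s
  +\int_0^{t\wedge\tau_k}M_s\varphi(X_s)H_s^\top\dd Y_s\\
 &+\int_0^{t\wedge\tau_k}M_sD\varphi(X_s)^\top\sigma(X_s,u_s)\dd W_s .
\end{align*}
Since $\varphi$ has compact support, the first integrand is bounded by
$CM^*(1+|u_s|^2)$ and the other two by $CM^*(1+|u_s|)$. So we may condition on
$\Y$, using Fubini's theorem and Lemma~\ref{lem:conditioning}(ii). The
variable $X_0$ is independent of $\Y$, while $\tau_k$ and the stopped input
are $\Y$-measurable. This gives the stated equation.
\end{proof}

\section{Uniqueness for the stopped Zakai equation}
\label{sec:zakai}

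In this section $k$ is fixed, $\tau\le\tau_k$ is a stopping time, and we work
under $\Q^k$.

\subsection{Measure-valued solutions}

\begin{definition}[Zakai solution]
\label{def:zakai}
A Zakai solution on $[0,\tau]$ with initial measure $\nu$ is an
$\mathbb F$-adapted, narrowly continuous process $\mu$ of finite nonnegative
measures, held constant after $\tau$, such that for all
$\varphi\in C_c^2(\R^d)$,
\begin{equation}
 \ip{\mu_t}{\varphi}=\ip{\nu}{\varphi}
 +\int_0^{t\wedge\tau}\ip{\mu_s}{L_s\varphi}\dd s
 +\int_0^{t\wedge\tau}\ip{\mu_s}{\varphi h_s}^\top\dd Y_s .
 \label{eq:zakai}
\end{equation}
Following \cite{XXY}, we call it admissible if it is also
$\mathbb F^Y$-adapted, its mass is of class $D$, and
$\sup_{0\le s\le\zeta_n}\ip{\mu_s}{\br\cdot^{d+4}}<\infty$ a.s.\ for some
stopping times $\zeta_n\uparrow\tau$.
\end{definition}

Taking $s=0$ shows that the initial measure of an admissible solution has a
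finite moment of order $d+4$. This is the only consequence of admissibility
that we need.

\begin{lemma}[Test functions and moments]
\label{lem:moments}
Let $\mu$ be a Zakai solution with initial measure $\nu$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Equation \eqref{eq:zakai} holds for each $\varphi\in C^2(\R^d)$ such
that $\br x^2(|\varphi|+|D\varphi|+|D^2\varphi|)$ is bounded.
\item If $\ell>0$ and $\ip\nu{\br\cdot^\ell}<\infty$, then
$\sup_t\ip{\mu_t}{\br\cdot^\ell}<\infty$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\varphi_n=\varphi\,\chi(\cdot/n)$, where $\chi\in C_c^\infty$ equals
$1$ near $0$. Then $|L_s\varphi_n|+|\varphi_nh_s|^2\le C(1+|u_s|^2)$ uniformly
in $n$, and the mass of $\mu$ is bounded along each path. Apply dominated
convergence to both integrals in \eqref{eq:zakai}.

(ii) For $R\ge1$, part (i) applies to
$\psi_R(x)=\br x^\ell\br{x/R}^{-\ell-2}$. We have
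$|D^j\psi_R|\le C\br x^{-j}\psi_R$ for $j=1,2$, so
$L_s\psi_R\le C(1+|u_s|^2)\psi_R$ with $C$ independent of $R$. Therefore
\[
 \exp\Big(-C\int_0^{t\wedge\tau}(1+|u_s|^2)\dd s\Big)\ip{\mu_t}{\psi_R}
\]
is a nonnegative local supermartingale. The maximal inequality gives
\[
 \Q^k\Big(\sup_t\ip{\mu_t}{\psi_R}>\lambda\Big)
 \le\lambda^{-1}\exp(C(T+k))\ip\nu{\br\cdot^\ell}.
\]
Let $R\uparrow\infty$, so that $\psi_R\uparrow\br\cdot^\ell$, and then let
$\lambda\uparrow\infty$.
\end{proof}

\subsection{A deterministic commutator estimate}

Let $\rho(z)=c\exp(-\br z)$ be normalized to have integral one, and put
\[
 \rho_\eps^x(y)=\eps^{-d}\rho\big((x-y)/\eps\big).
\]
This kernel is chosen because it is positive and satisfies
$|D\rho|+|D^2\rho|\le C\rho$.

Fix $v\in U$, and in this subsection let $b,\sigma,a,h,L$ be evaluated at $v$.
Let $\mu^1,\mu^2$ be finite nonnegative measures with finite second moments.
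Set $\mu=\mu^1+\mu^2$, $\bar\mu=\mu^1-\mu^2$, and
\[
 p(x)=\ip\mu{\rho_\eps^x},\qquad q(x)=\ip{\bar\mu}{\rho_\eps^x},\qquad w=q/p .
\]
The drift that It\^o's formula will produce for $q^2/p$ is
\begin{equation}
 \gamma_\eps(x)=2w\ip{\bar\mu}{L\rho_\eps^x}-w^2\ip\mu{L\rho_\eps^x}
 +\frac1p\big|\ip{\bar\mu}{h\rho_\eps^x}-w\ip\mu{h\rho_\eps^x}\big|^2 .
 \label{eq:gamma}
\end{equation}
If $\mu\ne0$, then $p>0$ everywhere. If $\mu=0$, we take $q^2/p$ and
$\gamma_\eps$ to be zero.

\begin{lemma}[Commutator estimate]
\label{lem:commutator}
Let $N=\int(1+|v|^2+|y|^2)\,\mu(\mathrm dy)$. Then
\[
 \int|\gamma_\eps|\dd x\le C_\eps N,\qquad
 \int\gamma_\eps\dd x\le CN,\qquad
 \limsup_{\eps\downarrow0}\int\gamma_\eps\dd x\le0 .
\]
Here $C$ depends only on $K$ and the dimensions, and $C_\eps$ depends also on
$\eps$.
\end{lemma}

\begin{proof}
Assume $\mu\ne0$, and write $\bar\mu=f\mu$ with $|f|\le1$. Put
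\[
 \varrho(x,y)=\rho_\eps^x(y),\qquad e(x,y)=f(y)-w(x).
\]
Below, $D$ acts on $x$, and $\iint$ denotes integration against
$\mathrm dx\,\mu(\mathrm dy)$. Since $|D^j\varrho|\le C\eps^{-j}\varrho$, we
have $|D^jp|+|D^jq|\le C\eps^{-j}p$ for $j=1,2$. The quotient rule gives
\begin{equation}
 |w|\le1,\qquad |e|\le2,\qquad
 |Dw|+|D\log\varrho|\le C\eps^{-1},\qquad |D^2w|\le C\eps^{-2}.
 \label{eq:bounds}
\end{equation}
By the definition of $w$,
\begin{equation}
 \int e(x,y)\varrho(x,y)\,\mu(\mathrm dy)=0\qquad\text{for every }x.
 \label{eq:centering}
\end{equation}
By the Cauchy--Schwarz inequality, the last term of \eqref{eq:gamma} satisfies
\begin{equation}
 \frac1p\Big|\int e\,h(y)\varrho\,\mu(\mathrm dy)\Big|^2
 \le\int e^2|h(y)|^2\varrho\,\mu(\mathrm dy).
 \label{eq:noise}
\end{equation}
Together with $|L\rho_\eps^x(y)|\le C_\eps(1+|v|^2+|y|^2)\varrho$, this proves
the first assertion. For the other two we show that
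\begin{equation}
 \int\gamma_\eps\dd x\le C\cR_\eps,\qquad\text{where}\quad
 \cR_\eps=\iint|e|\Big(1+\frac{|x-y|^2}{\eps^2}+|h(y)|^2\Big)\varrho ,
 \label{eq:R}
\end{equation}
and then estimate $\cR_\eps$. All integrals below converge absolutely, and
the integrations by parts have no boundary terms, because of
\eqref{eq:bounds}, the second moment of $\mu$, and the exponential decay of
$\rho$.

\medskip
\noindent\emph{Step 1: proof of \eqref{eq:R}.}
By \eqref{eq:noise}, it suffices to bound the integral $I$ of the first two
terms of \eqref{eq:gamma}:
\[
 I=\iint\big(2w(x)f(y)-w(x)^2\big)
   \Big(\tfrac12a(y):D^2\varrho-b(y)\cdot D\varrho\Big).
\]
Since $D(2wf-w^2)=2e\,Dw$, integration by parts in $x$ gives
\[
 I=\iint\Big(2e\,b(y)\cdot Dw+e\,a(y):D^2w-|\sigma(y)^\top Dw|^2\Big)\varrho .
\]
By \eqref{eq:centering}, we may replace $b(y)$ by $b(y)-b(x)$ and $a(y)$ by
$a(y)-a(x)$ in the first two terms. Write
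\[
 \sigma=\sigma(x),\qquad \delta=\sigma(y)-\sigma(x),\qquad
 \eta=\sigma(x)^\top Dw(x),
\]
so that $a(y)-a(x)=\delta\delta^\top+\sigma\delta^\top+\delta\sigma^\top$ and
$|\delta|\le K|x-y|$. By \eqref{eq:bounds}, the terms
$2e(b(y)-b(x))\cdot Dw$ and $e\,\delta\delta^\top:D^2w$ contribute at most
$C\cR_\eps$. Thus
\begin{equation}
 I\le\iint\Big(2e\,\sigma\delta^\top:D^2w-|\eta+\delta^\top Dw|^2\Big)\varrho
 +C\cR_\eps .
 \label{eq:I}
\end{equation}

The Lipschitz function $\sigma$ has a bounded derivative almost everywhere,
and $\eta$ is locally Lipschitz. With summation over repeated indices,
\[
 \sigma\delta^\top:D^2w
 =\delta^{jl}D_j\eta^l-\delta^{jl}(D_j\sigma^{il})D_iw .
\]
The last term is bounded by $C|x-y|/\eps$, so it contributes at most
$C\cR_\eps$ to \eqref{eq:I}. In the other term we integrate by parts, using
$De=-Dw$ and $D\delta=-D\sigma$:
\[
 \iint2e\,\delta^{jl}(D_j\eta^l)\varrho
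 =\iint2\eta^l\Big(\delta^{jl}D_jw+e\,D_j\sigma^{jl}
    -e\,\delta^{jl}D_j\log\varrho\Big)\varrho .
\]
The middle term vanishes by \eqref{eq:centering}, because $\eta^lD_j\sigma^{jl}$
depends only on $x$. The first term cancels the cross term of
$|\eta+\delta^\top Dw|^2$ in \eqref{eq:I}. Completing the square in $\eta$, we
obtain
\begin{align*}
 I&\le\iint\Big(-|\eta|^2-|\delta^\top Dw|^2
      -2e\,\eta\cdot\delta^\top D\log\varrho\Big)\varrho+C\cR_\eps\\
  &\le\iint e^2|\delta^\top D\log\varrho|^2\varrho+C\cR_\eps
   \le C\cR_\eps .
\end{align*}

\medskip
\noindent\emph{Step 2: $\cR_\eps\le CN$ and $\cR_\eps\to0$.}
Substitute $x=y+\eps z$, and let $\mathsf n$ be the finite measure
$\rho(z)\dd z\,\mu(\mathrm dy)$, which does not depend on $\eps$. Then
\[
 \cR_\eps=\int|e(y+\eps z,y)|\,\big(1+|z|^2+|h(y)|^2\big)\dd\mathsf n\le CN .
\]
By \eqref{eq:centering}, $w(x)$ minimizes
$\lambda\mapsto\int(f(y)-\lambda)^2\varrho(x,y)\,\mu(\mathrm dy)$. Hence, for
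every $g\in C_b(\R^d)$,
\[
 \int e(y+\eps z,y)^2\dd\mathsf n
 \le\int\big(f(y)-g(y+\eps z)\big)^2\dd\mathsf n
 \xrightarrow[\eps\downarrow0]{}\int(f-g)^2\dd\mu .
\]
Since $C_b(\R^d)$ is dense in $L^2(\mu)$, the function $e(y+\eps z,y)$ tends to
zero in $\mathsf n$-measure. It is bounded by $2$, so $\cR_\eps\to0$ by
dominated convergence.
\end{proof}

\subsection{Proof of uniqueness}

\begin{theorem}[Uniqueness for the stopped Zakai equation]
\label{thm:zakai}
Let Assumption~\ref{ass} hold, and let $\nu$ be a finite nonnegative measure
with a finite second moment. Any two Zakai solutions on $[0,\tau]$ with
initial measure $\nu$ are indistinguishable. In particular, so are any two
admissible solutions with a common initial measure.
\end{theorem}

\begin{proof}
Let $\mu^1,\mu^2$ be two solutions, with sum $\mu$ and difference $\bar\mu$.
Define $p_s,q_s,\gamma_{\eps,s}$ and $N_s$ as above from $\mu^1_s,\mu^2_s$ and
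$v=u_s$. They are given by pairings with $\mu^1_s$ and $\mu^2_s$, so they are
jointly measurable. For $n>2\ip\nu1$, set
\[
 \theta_n=\tau\wedge\inf\Big\{t:\ip{\mu_t}1+\int_0^tN_s\dd s\ge n\Big\}.
\]
By Lemma~\ref{lem:moments}(ii), almost surely $\theta_n=\tau$ for large $n$.
Fix $t$ and $n$, and let $\theta=t\wedge\theta_n$.

For fixed $x$ and $\eps$, Lemma~\ref{lem:moments}(i) allows the test function
$\rho_\eps^x$. Thus $p_s(x)$ and $q_s(x)$ are continuous semimartingales with
$|q_s|\le p_s$ and $q_0=0$. For $\kappa>0$, put $w_s=q_s/(p_s+\kappa)$.
It\^o's formula gives, on $[0,\theta]$,
\[
 \dd\frac{q_s^2}{p_s+\kappa}=2w_s\dd q_s-w_s^2\dd p_s
 +\frac{\big|\ip{\bar\mu_s}{h_s\rho_\eps^x}
        -w_s\ip{\mu_s}{h_s\rho_\eps^x}\big|^2}{p_s+\kappa}\dd s .
\]
The last coefficient is at most $4\ip{\mu_s}{|h_s|^2\rho_\eps^x}$, and the mass
of $\mu_s$ is at most $n$. So the total drift and the squared coefficient of
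$\mathrm dY_s$ are bounded by $C_{\eps,x,n}(1+|u_s|^2)$, uniformly in $\kappa$.
We may therefore take expectations and let $\kappa\downarrow0$. We then
integrate in $x$, which the first bound of Lemma~\ref{lem:commutator} permits.
The result is
\[
 \E\int\frac{q_\theta^2}{p_\theta}\dd x
 =\E\int_0^\theta\Big(\int\gamma_{\eps,s}\dd x\Big)\dd s .
\]
By Lemma~\ref{lem:commutator}, the inner integral on the right is at most
$CN_s$ and has a nonpositive upper limit as $\eps\downarrow0$. Since
$\int_0^\theta N_s\dd s\le n$, the reverse Fatou lemma shows that the left side
tends to zero.

Along a sequence $\eps\downarrow0$ we thus have
$\int q_\theta^2/p_\theta\dd x\to0$ a.s. On this event, for every
$g\in C_b(\R^d)$,
\[
 |\ip{\bar\mu_\theta}g|^2=\lim\Big|\int g\,q_\theta\dd x\Big|^2
 \le n\|g\|_\infty^2\lim\int\frac{q_\theta^2}{p_\theta}\dd x=0,
\]
where we used the Cauchy--Schwarz inequality and $\int p_\theta\dd x\le n$.
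Hence $\mu^1_{t\wedge\theta_n}=\mu^2_{t\wedge\theta_n}$ a.s. Taking all large
$n$ and all rational $t$, we conclude by narrow continuity.
\end{proof}

\section{Uniqueness for the filtering equation}
\label{sec:KS}

\begin{definition}[KS solution]
\label{def:KS}
A KS solution on $[0,\tau_k]$ is an $\mathbb F$-adapted, narrowly continuous
process $\pi$ of probability measures with the following property. There are
stopping times $\zeta_n\uparrow\tau_k$ such that, on each $[0,\zeta_n]$, the
process $m_s=\ip{\pi_s}{h_s}$ is defined and a.s.\ square integrable in time,
and for all $\varphi\in C_c^2(\R^d)$,
\[
 \dd\ip{\pi_s}\varphi=\ip{\pi_s}{L_s\varphi}\dd s
 +\big(\ip{\pi_s}{\varphi h_s}-\ip{\pi_s}\varphi m_s\big)^\top
  (\mathrm dY_s-m_s\dd s).
\]
It is admissible in the sense of \cite{XXY} if it is also
$\mathbb F^Y$-adapted and, for such a sequence,
$\sup_{0\le s\le\zeta_n}\ip{\pi_s}{\br\cdot^{d+4}}<\infty$ a.s.
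\end{definition}

\begin{theorem}[Uniqueness for the stopped KS equation]
\label{thm:KS}
Under Assumption~\ref{ass}, two KS solutions on $[0,\tau_k]$ that start from
the same law with a finite second moment are indistinguishable. In particular,
so are any two admissible solutions with a common initial law.
\end{theorem}

\begin{proof}
Let $\pi^i$, $i=1,2$, be the solutions, with associated $m^i$ and $\zeta^i_n$.
On $[0,\zeta^1_n\wedge\zeta^2_n]$, put
$Z^i=\cE(\int_0^\cdot(m^i_s)^\top\dd Y_s)>0$. In the product rule for
$Z^i\ip{\pi^i}\varphi$, all terms containing $m^i$ cancel, leaving
\[
 \dd\big(Z^i_s\ip{\pi^i_s}\varphi\big)
 =Z^i_s\ip{\pi^i_s}{L_s\varphi}\dd s
  +Z^i_s\ip{\pi^i_s}{\varphi h_s}^\top\dd Y_s .
\]
So $Z^1\pi^1$ and $Z^2\pi^2$ are Zakai solutions on this interval with the same
initial measure. They coincide by Theorem~\ref{thm:zakai}, and dividing by the
mass gives $\pi^1=\pi^2$ there. Let $n\to\infty$ and use narrow continuity at
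$\tau_k$.
\end{proof}

It remains to let $k$ vary. A \emph{consistent family} is a sequence of Zakai
solutions on the intervals $[0,\tau_k]$, $k\ge1$, with a common initial
measure, any two of which agree a.s.\ on the shorter interval. A \emph{global
KS solution} is a process on $[0,T]$ that is a KS solution on every
$[0,\tau_k]$. Either is called admissible if it is admissible at every level
$k$.

\begin{theorem}[Global uniqueness]
\label{thm:main}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item An initial measure with a finite second moment gives rise to at most one
consistent family. Any initial measure gives rise to at most one admissible
consistent family.
\item An initial law with a finite second moment gives rise to at most one
global KS solution. Any initial law gives rise to at most one admissible
global KS solution.
\item The filters $(\mu^k)_{k\ge1}$ of Theorem~\ref{thm:filter} form a
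consistent family. It is admissible if $\nu_0$ has a finite moment of order
$d+4$.
\end{enumerate}
\end{theorem}

\begin{proof}
All the $\Q^k$ are equivalent to $\Pp$. Part (i) is Theorem~\ref{thm:zakai}
applied at each level. Part (ii) follows from Theorem~\ref{thm:KS}, since
almost surely $\tau_k=T$ for large $k$.

For (iii), let $l\ge k$. By Theorem~\ref{thm:filter}, both $\mu^k$ and
$\mu^l_{\cdot\wedge\tau_k}$ are Zakai solutions on $[0,\tau_k]$ starting from
$\nu_0$, so they agree by Theorem~\ref{thm:zakai}. Each $\mu^k$ is
$\mathbb F^Y$-adapted, and its mass is of class $D$ because its supremum is
$\Q^k$-integrable. The moment condition is Lemma~\ref{lem:moments}(ii) with
$\ell=d+4$.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

Section~\ref{sec:zakai} uses only Assumption~\ref{ass}, the energy bound on
$u$, and the fact that $Y$ is a Brownian motion up to $\tau_k$. Martingale
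representation plays no role, which is why the solutions need not be adapted
to the observation filtration. The function $h$ enters the commutator estimate
only through \eqref{eq:noise}, so it needs no continuity. Nonnegativity of the
solutions, which is also part of the definition in \cite{XXY}, is essential,
since it gives $|q|\le p$.

As in \cite{XXY}, the signal and observation noises are independent. That
paper also contains a stability criterion \cite[Theorem 5.1]{XXY}. Its proof
does not involve the uniqueness theorem or the BSPDE, and we have not revisited
it.

\end{document}
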